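\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Domains with necks]{The isoperimetric and $p$-Cheeger problems\\ in domains with necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a planar domain without necks, the isoperimetric, prescribed curvature and $p$-Cheeger problems are solved by one explicit family of sets. We determine what is left of this picture when the assumption is dropped. For an arbitrary polygon, holes allowed, the $p$-Cheeger constant can be computed to $b$ binary digits in polynomial time for every rational $p\ge1$, whereas this is NP-hard for every rational $p\in(1/2,1)$. The isoperimetric profile is NP-hard to compute already for simple polygons, but it has a polynomial-time approximation scheme. This answers a question of DeFord, Lavenant, Schutzman and Solomon. The scheme rests on an estimate valid in every dimension: the difference between the profile and its convex envelope has a modulus of continuity that does not depend on the domain.
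\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open and bounded, and write $|E|$ and $P(E)$ for the area and the perimeter of a set $E$. For $p\ge1/2$, the $p$-Cheeger constant of $\Omega$ is
\[
H(p):=\inf\left\{\frac{P(E)}{|E|^p}\,:\,E\subset\Omega,\ |E|>0\right\},
\]
and $H(1)$ is the usual Cheeger constant. Two other quantities come with it, the isoperimetric profile and the minimum of the prescribed curvature functional:
\[
I(V):=\inf\{P(E):E\subset\Omega,\ |E|=V\},\qquad
F(\kappa):=\inf\{P(E)-\kappa|E|:E\subset\Omega\}.
\]

These problems have been solved in larger and larger classes of domains. Convex sets were treated by Stredulinsky and Ziemer~\cite{SZ97} and by Kawohl and Lachand-Robert~\cite{KL06}, who also gave an algorithm for the Cheeger constant of a convex polygon. Strips followed in~\cite{KP11,LP16,PS17}, and Jordan domains without necks in~\cite{LNS17,LS20,LS22}. A domain has \emph{no necks} if, whenever two discs of equal radius lie in it, one can be moved onto the other without leaving it. In this class all three problems are solved by unions of discs of a common radius. Caroccia and Saracco~\cite{CS23} completed the picture by showing that the exponents $p\in(1/2,1)$ are in bijection with an interval of volumes, in such a way that $p$-Cheeger sets and isoperimetric sets coincide.

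Much less is known in the presence of necks or holes. The Cheeger constant can be approximated on a grid~\cite{CCP09}, at a cost exponential in the number of digits required. DeFord, Lavenant, Schutzman and Solomon~\cite{DLSS19} identified the total variation relaxation of $I$ with its convex envelope $J$, and upper bounds for $I$ were drawn from the medial axis in~\cite{ZDS20}. Neither bound comes with an error estimate for general domains. In~\cite{DLSS19} the authors ask for either a polynomial-time algorithm or an NP-hardness result for the profile, the basic case being that of a planar polygon.

Our main result answers this question and the corresponding one for $H(p)$. For all polygons, $F$, $J$ and $H(p)$ with $p\ge1$ are computable in polynomial time. On the other hand $I$ is NP-hard, and so is $H(p)$ in exactly the range $1/2<p<1$ of the bijection of~\cite{CS23}. Unless $\mathrm{P}=\mathrm{NP}$, therefore, the correspondence between the three problems has no efficient extension to general domains.

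The correspondence does survive approximately. For every domain of finite perimeter in $\R^d$, we prove that the oscillation of $I-J$ on an interval of length $s$ is at most $d/(d-1)$ times the perimeter of a ball of volume $s$. We deduce that $I$ and $H(p)$ can be approximated on polygons, within any fixed relative error, in polynomial time. Finally, we answer in the negative a question left open in~\cite{CS23}: for $p>1$, the exponent need not determine the volume of a $p$-Cheeger set, even if there are no necks.

Some of the ideas have antecedents. Reducing the prescribed curvature problem to configurations of circular arcs is classical in capillarity~\cite[Ch.~6]{Fin86}. The averaging in Lemma~\ref{lem:avg} is a variant of an argument of Lieb~\cite{Lie83}. NP-hardness was proved in~\cite{KPS92} for a different problem, that of bisecting a polygon by a shortest cut, in which $\partial\Omega$ is not charged.

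\subsection{Organization of the paper}
Section~\ref{sec:not} contains the definitions and the statements, and Section~\ref{sec:tools} the geometric lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which ends with the example for $p>1$. Section~\ref{sec:gap} deals with the estimate on $I-J$ and the approximation scheme.

\section{Notation and main results}\label{sec:not}

\begin{defin}[Profile and envelope]
Let $\Omega\subset\R^d$, $d\ge2$, be open, bounded and of finite perimeter. We set $\E_\kappa(E):=P(E)-\kappa|E|$, and we define $I$ on $[0,|\Omega|]$ and $F$ on $\R$ as above. We let $J$ be the largest convex function below $I$, so that
\begin{equation}\label{eq:legendre}
F(\kappa)=\min_V\,\bigl(J(V)-\kappa V\bigr),\qquad J(V)=\sup_{\kappa\ge0}\,\bigl(F(\kappa)+\kappa V\bigr).
\end{equation}
For a domain $D$ other than $\Omega$ we write $I_D$ and $J_D$.
\end{defin}

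In~\cite{LS22,CS23} the competitors for $F$ must be at least as large as an inscribed disc. This makes no difference when $\kappa\ge H(1)$.

\begin{defin}[Polygons and polynomial time]
A \emph{polygon} is the interior of a finite union of closed triangles with rational vertices. It is \emph{simple} if it is a Jordan domain. Its \emph{vertices} are the boundary points near which it is not a half-plane, and its \emph{edges} are the open segments that form the rest of the boundary.

A quantity depending on a polygon, and possibly on a rational parameter, is \emph{computable in polynomial time} if it can be found with error at most $2^{-b}$ in time polynomial in $b$ and in the bit length $n$ of the data. It is \emph{NP-hard} if an NP-complete problem reduces to this task in polynomial time.
\end{defin}

\begin{thm}\label{thm:main}
The following hold.
\begin{itemize}
\item[1)] For all polygons, $F(\kappa)$, $J(V)$ and the Cheeger constant $H(1)$ are computable in polynomial time.
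\item[2)] For every rational $p>1$ and all polygons, $H(p)$ is computable in polynomial time.
\item[3)] The profile $I(V)$ is NP-hard, even for simple polygons.
\item[4)] For every rational $p\in(1/2,1)$, the constant $H(p)$ is NP-hard for polygons.
\end{itemize}
\end{thm}

Since $H(1/2)=2\sqrt\pi$ for every domain, this covers all rational exponents. The second theorem requires no geometric assumption. We let $\beta(s)$ be the perimeter of a ball of volume $s$ in $\R^d$.

\begin{thm}\label{thm:gap}
Let $\Omega\subset\R^d$ be open, bounded and of finite perimeter, and let $\Gamma:=I-J$. Then
\begin{equation}\label{eq:holder}
|\Gamma(V)-\Gamma(W)|\le\frac{d}{d-1}\,\beta(|V-W|)\qquad\text{for all }V,W\in[0,|\Omega|].
\end{equation}
In particular, $J(V)\le I(V)\le J(V)+\frac d{d-1}\,\beta(\min\{V,|\Omega|-V\})$.
\end{thm}

\begin{rem}
If $\Omega$ is a ball whose radius tends to infinity, then $\Gamma(V)\to\beta(V)$. Hence the modulus in~\eqref{eq:holder} is optimal up to the factor $d/(d-1)$.
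\end{rem}

\begin{cor}\label{cor:ptas}
Fix $\eps>0$. For all polygons, $I(V)$ can be found with relative error at most $\eps$ in time polynomial in $n$. The same holds for $H(p)$, for every rational $p>1/2$.
\end{cor}

\begin{rem}
Two points are not settled here. The polygons that we use for assertion~4) have holes, and we do not know whether it holds for simple polygons. Nor do we know whether the running time in Corollary~\ref{cor:ptas} can be made polynomial in $1/\eps$.
\end{rem}

\section{Tools}\label{sec:tools}

We use the basic theory of sets of finite perimeter as in~\cite{Mag12}, and in particular the inequality
\begin{equation}\label{eq:submod}
P(A\cup B)+P(A\cap B)\le P(A)+P(B).
\end{equation}
All the infima above are attained, and $I$ is lower semicontinuous. Intersecting with a convex set does not increase the perimeter, so $I$ is nondecreasing. The function $J$ is continuous, and it agrees with $I$ at the extreme points of its epigraph, in particular at $0$ and $|\Omega|$.

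In the plane we need three more facts. First, a bounded set of finite perimeter splits into at most countably many indecomposable components, whose perimeters add up~\cite{ACMM01}. Each component has connected support, and the convex hull of the support has no larger perimeter~\cite{FF09}. In particular its diameter is at most half its perimeter.

Second, for $p>1/2$ the isoperimetric inequality shows that $p$-Cheeger sets have area at least $\pi R^2$, where $R$ is the inradius.

Third, if $Q$ is a rectangle of inradius $R$ and $c_0:=4-\pi$, then by~\cite{SZ97}
\begin{equation}\label{eq:rect}
I_Q(V)=P(Q)-2\sqrt{c_0(|Q|-V)}\qquad\text{for }|Q|-c_0R^2\le V\le|Q|,
\end{equation}
and the minimum is attained by rounding the four corners with equal arcs.

\begin{lem}\label{lem:nested}
Let $\kappa<\kappa'$, and let $A,B\subset\Omega$ satisfy $\E_\kappa(A)\le F(\kappa)+\eps$ and $\E_{\kappa'}(B)\le F(\kappa')+\eps'$. Then $(\kappa'-\kappa)|A\setminus B|\le\eps+\eps'$.
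\end{lem}

\begin{proof}
By~\eqref{eq:submod},
\[
F(\kappa)+F(\kappa')\le\E_\kappa(A\cap B)+\E_{\kappa'}(A\cup B)\le\E_\kappa(A)+\E_{\kappa'}(B)-(\kappa'-\kappa)|A\setminus B|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:avg}
Let $A,C\subset\R^d$ be bounded sets of finite perimeter, one contained in the other, with $|A\triangle C|>0$ and $\E_\kappa(C)\le\E_\kappa(A)$. For every $s>0$ there is a set $A'$ between $A$ and $C$ such that $u:=|A'\triangle A|$ lies in $(0,s]$ and
\[
\E_\kappa(A')\le\E_\kappa(A)+u\,\frac{\beta(s)}s.
\]
\end{lem}

\begin{proof}
Let $D_x$ be the ball of volume $s$ centered at $x$. Set $A_x:=(A\setminus D_x)\cup(C\cap D_x)$ and $u(x):=|A_x\triangle A|\le s$. For almost every $x$,
\[
P(A_x)-P(A)=P(C;D_x)-P(A;D_x)+\mathcal H^{d-1}\bigl((A\triangle C)\cap\partial D_x\bigr).
\]
Fubini's theorem gives $\int u\,dx=s|A\triangle C|>0$ and
\[
\int\bigl(\E_\kappa(A_x)-\E_\kappa(A)\bigr)dx=s\bigl(\E_\kappa(C)-\E_\kappa(A)\bigr)+\beta(s)|A\triangle C|\le\frac{\beta(s)}s\int u\,dx .
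\]
The integrand on the left vanishes where $u$ does. Hence some $A_x$ with $u(x)>0$ has the required property.
\end{proof}

Let now $\Omega$ be a polygon, $\kappa>0$ and $r=1/\kappa$. A circle of radius $r$ is a \emph{candidate} if it contains two distinct points, each of which is either a vertex of $\Omega$ or a point of tangency with the line of an edge. We call $\kappa$ \emph{exceptional} if the lines of two edges are parallel and at distance $2r$.

\begin{lem}\label{lem:circles}
If $\kappa$ is not exceptional, there are $O(n^2)$ candidates, and their union contains $\partial E\cap\Omega$ for every minimizer $E$ of $\E_\kappa$ in $\Omega$.
\end{lem}

\begin{proof}
Consider the circles of radius $r$ about the vertices, and the lines parallel to the edges at distance $r$. The center of a candidate lies on two of these $O(n)$ curves. The two curves are distinct because $\kappa$ is not exceptional, so they meet in at most two points. This gives the count.

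Inside $\Omega$, the boundary of $E$ is a smooth curve of curvature $\kappa$. An arc longer than a half circle has negative second variation, so each component of $\partial E\cap\Omega$ is an arc with two distinct endpoints on $\partial\Omega$.

Suppose that an endpoint lies on an edge. Near that point $\Omega$ is a half-plane, and any local competitor can be intersected with it without increasing the perimeter. Thus $E$ is an unconstrained almost minimizer of the perimeter there, and $\partial E$ is of class $C^1$ by~\cite[Thms.~21.8 and~28.1]{Mag12}. The arc is therefore tangent to the edge.
\end{proof}

The next lemma describes the switch used for assertion~4). Let $0<\delta<w\le1/4$, and consider the \emph{pocket} $(-w,w)\times(0,1)$. Its lower side carries two \emph{openings}, $O:=(-w,-\delta)\cup(\delta,w)$. For a subset $G$ of the pocket, let $\tr G\subset(-w,w)$ be its trace on the lower side, and set
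\[
\mathcal L(G):=P(G)-2\,\mathcal H^1(O\cap\tr G).
\]
We also put
\begin{gather*}
\phi_\kappa(\ell):=\int_{-\ell/2}^{\ell/2}\bigl(\sqrt{1-\kappa^2x^2}-1\bigr)dx,\\
f^0(\kappa):=2\phi_\kappa(w-\delta),\qquad f^1(\kappa):=\phi_\kappa(2w)+4\delta .
\end{gather*}

\begin{lem}\label{lem:pocket}
For every subset $G$ of the pocket there is $i\in\{0,1\}$ such that
\begin{equation}\label{eq:pocket}
\mathcal L(G)\ge\kappa|G|+f^i(\kappa)\qquad\text{for all }\kappa\in[1/2,3/2].
\end{equation}
For a given $\kappa$, equality holds with $i=0$ for the two minor circular segments of curvature $\kappa$ over the openings. It holds with $i=1$ for the one over $(-w,w)$.
\end{lem}

\begin{proof}
We may assume that $P(G)$ is finite. For $x_0\in(-w,w)$ let $g(x):=\sqrt{1-\kappa^2(x-x_0)^2}$. The unit vector field $(\kappa(x-x_0),g(x))$ has divergence $\kappa$. Hence every subset $C$ of the pocket satisfies
\begin{equation}\label{eq:calib}
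\E_\kappa(C)\ge\int_{\tr C}(1+g)\,dx,
\qquad\text{and so}\qquad
\mathcal L(C)-\kappa|C|\ge\int_{O\cap\tr C}(g-1)\,dx.
\end{equation}
The functional $\mathcal L$ is additive over the components of $G$, and their traces are essentially disjoint.

Suppose first that no component has a trace of positive length in both openings. Apply~\eqref{eq:calib} to each component, with $x_0$ the midpoint of the opening that it meets, if there is one. Since $g\le1$, summing gives~\eqref{eq:pocket} with $i=0$.

Otherwise let $C$ be a component that meets both openings, and take $x_0=0$. The trace of its convex hull $\hat C$ contains $\tr C$ and $(-\delta,\delta)$, and $\E_\kappa(C)\ge\E_\kappa(\hat C)$. The first inequality in~\eqref{eq:calib}, applied to $\hat C$, yields
\[
\mathcal L(C)-\kappa|C|\ge\int_{O\cap\tr C}(g-1)\,dx+\int_{-\delta}^{\delta}(g-1)\,dx+4\delta .
\]
Adding~\eqref{eq:calib} for the other components, we get~\eqref{eq:pocket} with $i=1$. The equality cases hold because the vector field is normal to the arcs in question.
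\end{proof}

\begin{lem}\label{lem:slide}
Let $\Omega$ be a polygon, and let $C\subset\overline\Omega$ be compact and connected, with diameter $\ell>0$. Then $C$ can be moved within $\overline\Omega$, by a continuous path of translations, until it is at distance at most $2\ell$ from a vertex.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the set of translations that can be reached, and suppose that the claim fails. Take $t\in\overline{\mathcal T}$. An edge touched by $C+t$ extends at least $2\ell$ on both sides of the contact point, so its line supports $C+t$. The admissible translations near $t$ are then described by one linear inequality for each touched edge. It follows that $\mathcal T$ is compact, connected and locally convex. Hence it is a convex polygon, possibly degenerate.

Two supporting lines of $C+t$ whose outer normals make an angle at most $2\pi/3$ have a common point within $2\ell/\sqrt3$ of both contact points. Since distinct edges are disjoint, the normals of two touched edges make an angle larger than $2\pi/3$. In particular, at most two edges are touched at a time.

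At an extreme point of $\mathcal T$ exactly two edges are touched, and they are not parallel. Thus every exterior angle of $\mathcal T$ lies in $(2\pi/3,\pi)$. Such angles cannot add up to $2\pi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We call a positive number \emph{moderate} if it lies between $2^{-N}$ and $2^N$, with $N$ polynomial in $n$ and $b$. Exact computation with real algebraic numbers of bounded degree, and isolation of the real roots of a rational polynomial, take polynomial time~\cite{BPR06}. So does the evaluation of square roots and inverse trigonometric functions to polynomially many digits.

For the hardness results we use \textsc{Subset Sum}: given positive integers $a_1,\dots,a_m$ and $T$, with $m\ge2$, decide whether $\sum_{j\in S}a_j=T$ for some set $S$. This problem is NP-complete~\cite{GJ79}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
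\textbf{Proof of Assertion 1).}
We have $F(\kappa)=0$ for $\kappa\le0$. Since $F$ is $|\Omega|$-Lipschitz, after a small perturbation we may assume that $\kappa>0$ is not exceptional.

The candidates cut $\Omega$ into polynomially many open cells, and by Lemma~\ref{lem:circles} every minimizer is a union of cells. The vertices of this subdivision have algebraic coordinates of bounded degree, so it can be constructed exactly in polynomial time. Let $\alpha_i$ be the area of the $i$-th cell, $\lambda_i$ the length of its boundary on $\partial\Omega$, and $\lambda_{ij}$ the length that it shares with the $j$-th cell. The union of the cells indexed by $S$ has energy
\[
\sum_{i\in S}(\lambda_i-\kappa\alpha_i)+\sum_{i\in S,\ j\notin S}\lambda_{ij}.
\]
We evaluate the coefficients to polynomially many digits, keeping $\lambda_{ij}\ge0$. Minimizing over $S$ is then a minimum cut problem~\cite{PR75}. In this way, for any moderate $\eps$, we find in polynomial time a union of cells $A$ with
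\begin{equation}\label{eq:oracle}
\E_\kappa(A)\le F(\kappa)+\eps .
\end{equation}
This computes $F$.

If $V=|\Omega|$, then $J(V)=P(\Omega)$. Otherwise the slopes of $J$ at $V$ are at most $P(\Omega)/(|\Omega|-V)$, which is moderate. By~\eqref{eq:legendre}, $J(V)$ is the maximum of a concave Lipschitz function on an interval of that length, and ternary search finds it.

Finally, let $h:=H(1)$, which is moderate. A Cheeger set has area at least $4\pi/h^2$. Thus $F(\kappa)=0$ for $\kappa\le h$, and $F(\kappa)\le-4\pi(\kappa-h)/h^2$ for $\kappa>h$. A sufficiently accurate value of $F(\kappa)$ therefore certifies either $\kappa>h$ or $\kappa\le h+2^{-b-1}$, and we find $h$ by bisection.

\medskip
\textbf{Proof of Assertion 2).}
Let $q:=p/(p-1)$. Every $E\subset\Omega$ satisfies
\[
-\E_\kappa(E)\le\kappa|E|-H(p)|E|^p\le\frac{\kappa^q}{q\,(pH(p))^{q-1}},
\]
with equality if $E$ is a $p$-Cheeger set and $\kappa=pP(E)/|E|$. This value of $\kappa$ lies between the moderate numbers $h$ and $pP(\Omega)/(\pi R^2)$. So it is enough to maximize $-\kappa^{-q}F(\kappa)$ on that range. This function has a moderate Lipschitz constant, hence we may discard polynomially many intervals of sufficiently small moderate length. We shall identify the minimizers exactly on what remains.

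Consider the arrangement formed by the candidates and the lines of the edges. As $\kappa$ varies, its combinatorial type can change only when a candidate appears or disappears, or when a coincidence, a tangency or a triple intersection is created or destroyed. These values of $\kappa$, to which we add the exceptional ones, are roots of polynomially many integer polynomials of bounded degree and moderate height. Fix an open interval between two consecutive roots. On it the cells move continuously and can be labeled consistently.

By Lemma~\ref{lem:nested}, minimizers increase with $\kappa$. Thus the $i$-th cell has a threshold $t_i$ in the closure of the interval: the cell belongs to no minimizer for $\kappa<t_i$, and to all of them for $\kappa>t_i$.

Let $\kappa$ be a rational point of the interval, of polynomial bit length. Root separation bounds give a disc $D$ of moderate radius and a moderate $\theta$, as small as needed, such that $D$ stays in the $i$-th cell for all parameters in $[\kappa-\theta,\kappa+\theta]$. Compute $A$ as in~\eqref{eq:oracle}, with $\eps<\theta|D|$. By Lemma~\ref{lem:nested}, we have $t_i\le\kappa+\theta$ if $A$ contains the cell, and $t_i\ge\kappa-\theta$ if it does not. Bisection therefore locates all the thresholds to polynomially many digits.

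After discarding small neighborhoods of the roots and of the thresholds, we are left with polynomially many intervals. On each of them the minimizer is a known union of cells. Its boundary consists of pieces of edges and of arcs ending at vertices or at tangency points.

By Green's formula, $F$ is given on such an interval by an explicit sum of polynomially many terms. Apart from powers of $\kappa$, these involve only
\[
\sqrt{4\kappa^{-2}-\ell^2},\qquad\arcsin(\kappa\ell/2),\qquad\sqrt{2\ell\kappa^{-1}-\ell^2},\qquad\arccos(1-\kappa\ell),
\]
where $\ell$ is the distance from a vertex to another vertex or to the line of an edge. The only singularities are the real points $0$ and $\pm2/\ell$, and we discard small neighborhoods of these too.

Cover what remains by polynomially many intervals, each with radius at most half the distance from its center to the singularities. On the complex disc of twice that radius, $\kappa^{-q}F(\kappa)$ extends holomorphically, with a moderate bound on the disc of $3/2$ times that radius. A Taylor polynomial of polynomial degree therefore approximates it to the required accuracy. We maximize these polynomials by isolating the roots of their derivatives.

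\medskip
\textbf{Proof of Assertion 3).}
In this step $c$ and $C$ are positive absolute constants. For $v\in[14,15]$, let $Q(v)$ be the rectangle with sides $2+s$ and $2+t$, where
\[
st=\pi,\qquad 2(s+t)+2\pi=v .
\]
Its inner parallel set at distance $1$ has area $\pi$. By~\cite{KL06}, its Cheeger constant is $1$, and its only Cheeger set is obtained by rounding the corners with radius $1$. This set has area and perimeter equal to $v$.

Thus $I_{Q(v)}(U)-U$ is nonnegative and vanishes only at $U=0$ and $U=v$. It equals $2\sqrt{\pi U}-U$ near $0$, and by~\eqref{eq:rect} it has positive second derivative near $v$. By compactness,
\begin{equation}\label{eq:well}
I_{Q(v)}(U)\ge U+c\,\dist(U,\{0,v\})^2\qquad\text{for all }v\in[14,15]\text{ and all }U.
\end{equation}

Given an instance of \textsc{Subset Sum}, let $\sigma:=(T+\sum_ja_j)^{-1}$ and $v_j:=14+\sigma a_j$. For a small rational $\tau>0$, choose rational rectangles $Q_j$ that contain a copy of $Q(v_j)$ and fit in a copy of $(1+\tau)Q(v_j)$. Place them in a row with gaps of length $1$, and join consecutive ones by corridors of width $\tau$. The result is a simple polygon $\Omega$. Fix $k\in\{1,\dots,m\}$ and let $V:=14k+\sigma T$.

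If the instance has a solution $S$ with $k$ elements, the union of the corresponding Cheeger sets shows that $I(V)\le V$.

If it has none, then $|V-\sum_{j\in S}v_j|\ge\sigma$ for every $S$. Let $E\subset\Omega$ have area $V$, and let $E_j:=(1+\tau)^{-1}(E\cap Q_j)$. Each $E_j$ fits in $Q(v_j)$, and
\[
\sum_jP(E_j)\le P(E)+2m\tau,\qquad\Bigl|V-\sum_j|E_j|\Bigr|\le Cm\tau .
\]
By~\eqref{eq:well} and the Cauchy--Schwarz inequality,
\[
P(E)\ge V+\frac cm(\sigma-Cm\tau)^2-Cm\tau .
\]
Taking for $\tau$ a small multiple of $\sigma^2/m^2$, we get $I(V)\ge V+c\sigma^2/(2m)$.

Polynomially many digits of $I(V)$ distinguish the two cases. Trying each $k$ solves the instance.

\medskip
\textbf{Proof of Assertion 4).}
Now $c$ and $C$ depend only on $p$, and $\eta>0$ is a small constant that also depends only on $p$.

\emph{The switches.} Since $\phi_\kappa(\ell)=-\kappa^2\ell^3/24+O(\ell^5)$, the equation $f^0(1)=f^1(1)$ defines for small $w$ an analytic function $\delta=w^3/16+O(w^5)$. For $\kappa=1$, the two optimal sets of Lemma~\ref{lem:pocket} have areas $v^i=-(f^i)'(1)$, and
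\[
v^1-v^0=w^3/2+O(w^5).
\]
Given an instance of \textsc{Subset Sum}, let $\sigma$ be a small constant multiple of $\eta^3m^{-3}(T+\sum_ja_j)^{-1}$. Choose $w_j$, and with it $\delta_j$, so that the $j$-th pocket has $v_j^1-v_j^0=\sigma a_j$. Then $\sum_jw_j\le\eta$.

For $s>2$ and $S\subset\{1,\dots,m\}$ let
\[
f_S(\kappa):=4s-\kappa s^2-\frac{c_0}\kappa+\sum_{j\in S}f_j^1(\kappa)+\sum_{j\notin S}f_j^0(\kappa).
\]
The number $f:=f_S(1)$ does not depend on $S$, we have $|f_S''|\le C$ on $[1/2,3/2]$, and
\[
V_S:=-f_S'(1)=s^2-c_0+\sum_jv_j^0+\sigma\sum_{j\in S}a_j .
\]
Let $V_*$ be the same expression with $T$ in place of the last sum.

We choose $s$ so that $V_*=p(V_*+f)$. This is the quadratic equation $s^2-c_0=p(4s-2c_0)+O(\eta)$. Because $p>1/2$, its larger root is $s_p+O(\eta)$ with $s_p>2$. With $H_*:=(V_*+f)/V_*^p$, the line $U\mapsto U+f$ is tangent at $V_*$ to the strictly concave function $H_*U^p$. Hence
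\begin{equation}\label{eq:tangent}
U+f\ge H_*U^p+c(U-V_*)^2\qquad\text{for }0\le U\le s^2+1 .
\end{equation}

\emph{The polygon.} Let $Q:=(0,s)^2$ and let $\tau>0$ be small. Place the $m$ pockets over the interval $(1,s-1)$, at mutual distance at least $\eta/m$, with their lower sides at height $s+\tau$. Join each opening to $Q$ by the rectangle of height $\tau$ below it. Let $\Omega$ be the interior of the union of the closures of all these rectangles.

\emph{If the instance has a solution $S$.} Take the square with its corners rounded with radius $1$, all the connecting rectangles, and in the $j$-th pocket the optimal set for $\kappa=1$, with $i=1$ exactly when $j\in S$. The union has area at least $V_*$ and perimeter $V_*+f+4m\tau$. Thus
\begin{equation}\label{eq:yes}
H(p)\le H_*+Cm\tau .
\end{equation}

\emph{If the instance has no solution.} Then $|V_S-V_*|\ge\sigma$ for every $S$. Let $E\subset\Omega$, let $E_0:=E\cap Q$, and let $E_j$ be the part of $E$ in the $j$-th pocket.

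Suppose that $|E_0|<\pi s^2/4$. Then $|E|\le\pi s^2/4+C\eta$. By the isoperimetric inequality, $P(E)/|E|^p$ is at least the ratio of the disc inscribed in $Q$, minus $C\eta$. By~\eqref{eq:rect}, this disc has perimeter at least $\pi s^2/4+f-C\eta$, and its area differs from $V_*$ by at least $c$. So~\eqref{eq:tangent} gives $P(E)/|E|^p\ge H_*+c$ when $\eta$ is small.

Suppose instead that $|E_0|\ge\pi s^2/4$. Then~\eqref{eq:rect} gives
\[
P(E_0)\ge\kappa|E_0|+4s-\kappa s^2-c_0/\kappa\qquad\text{for all }\kappa>0 .
\]
The part of $E$ below height $s+\tau$ has perimeter at least $P(E_0)$, and it meets $E_j$ only along the openings. Hence $P(E)\ge P(E_0)+\sum_{j\ge1}\mathcal L(E_j)$.

Let $U:=\sum_{j\ge0}|E_j|\ge|E|-m\tau$. By Lemma~\ref{lem:pocket} there is a set $S$ such that, for all $\kappa\in[1/2,3/2]$,
\[
P(E)\ge\kappa U+f_S(\kappa)\ge U+f+(\kappa-1)(U-V_S)-C(\kappa-1)^2 .
\]
We take $\kappa-1$ to be a small multiple of $U-V_S$ and use~\eqref{eq:tangent}:
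\[
P(E)\ge H_*U^p+c(U-V_*)^2+c(U-V_S)^2\ge H_*U^p+\frac c2\sigma^2 .
\]
In both cases we conclude that
\begin{equation}\label{eq:no}
H(p)\ge H_*+c\sigma^2-Cm\tau .
\end{equation}

If $\tau$ is a small multiple of $\sigma^2/m$, the bounds~\eqref{eq:yes} and~\eqref{eq:no} are separated by a moderate gap.

It remains to make the polygon rational. Its edges are parallel to the axes, and distinct abscissas or ordinates of vertices differ by moderate amounts. These coordinates, and $H_*$, can be computed to polynomially many digits by bisection. Rounding them moves $\Omega$ by a piecewise affine map whose bi-Lipschitz constant is as close to $1$ as the gap requires. This completes the reduction.
\end{proof}

\subsection{On the case $p>1$}
It is asked in~\cite[Sect.~4.1]{CS23} whether, in a domain without necks, all $p$-Cheeger sets have the same volume when $p>1$. The authors suggest that a long thin appendix could be an obstruction, and we confirm this.

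\begin{prop}
For every $p>1$ there is a Jordan domain without necks that has two $p$-Cheeger sets of different areas.
\end{prop}

\begin{proof}
Let $\Omega_L$ be the unit square with a rectangle of width $w$ and length $L\ge3w$ attached at the middle of one side. A disc in $\Omega_L$ can be moved first to the axis of symmetry and then to the center of the square, so there are no necks.

For small $w$ we have $\kappa:=2/w\ge H(1)$. By~\cite{LS20}, the union of all discs of radius $1/\kappa$ in $\Omega_L$ then minimizes $\E_\kappa$. Sliding its semicircular tip back along the appendix does not change $\E_\kappa$. Hence $I$ is affine on $[1+w^2,\,1+wL-w^2]$. The nonnegative function $I(V)-H(p)V^p$ is strictly concave there, so no $p$-Cheeger set has its area in the interior of this interval.

Let $\mathcal A$ be the set of $L$ for which some $p$-Cheeger set has area at most $1+w^2$. Let $\mathcal B$ be the set of $L$ for which one has area at least $1+wL-w^2$. These sets cover $[3w,\infty)$. They are closed, because $H(p)$ is continuous in $L$ and limits of minimizers are minimizers.

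As $L\to\infty$ we have $H(p)\to0$, so the isoperimetric inequality shows that large values of $L$ belong to $\mathcal B$. As $w\to0$, subsets of $\Omega_{3w}$ with area at least $1$ converge to the square, and the lower limit of their ratios is at least $4$. By~\eqref{eq:rect} the $p$-Cheeger constant of the square is less than $4$, so $3w\in\mathcal A$ for small $w$. Since $[3w,\infty)$ is connected, $\mathcal A$ and $\mathcal B$ intersect.
\end{proof}

\section{The profile and its convex envelope}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The function $\psi:=\frac d{d-1}\beta$ is concave, and $\psi'(s)=\beta(s)/s$. Fix $\eps>0$. It is enough to prove that
\begin{equation}\label{eq:goal}
\Gamma(V)\le\Gamma(W)+(1+\eps)\psi(|V-W|).
\end{equation}
We may assume that $W<|\Omega|$, since $0\le\Gamma(W)\le P(\Omega)-J(W)\to0$ as $W\to|\Omega|$.

Let $U$ minimize the lower semicontinuous function $\Gamma(U)+(1+\eps)\psi(|V-U|)$ on the closed interval with endpoints $V$ and $W$. If $U=V$, then~\eqref{eq:goal} follows. Suppose that $s:=|V-U|>0$, and let $A$ be an isoperimetric set of volume $U$.

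Assume first that $U<V$. Choose $\kappa$ with $0<\kappa-J'_+(U)<\eps\psi'(s)$, and let $B$ minimize $\E_\kappa$. By~\eqref{eq:legendre}, $|B|$ minimizes $t\mapsto J(t)-\kappa t$, so $|B|>U$. Moreover $\E_\kappa(A\cap B)\ge\E_\kappa(B)$, and~\eqref{eq:submod} gives $\E_\kappa(A\cup B)\le\E_\kappa(A)$.

Lemma~\ref{lem:avg}, with $C=A\cup B$, provides $u\in(0,s]$ such that
\[
I(U+u)\le I(U)+u\bigl(\kappa+\psi'(s)\bigr).
\]
Since $J(U+u)\ge J(U)+uJ'_+(U)$ and $\psi$ is concave,
\[
\Gamma(U+u)<\Gamma(U)+(1+\eps)u\psi'(s)\le\Gamma(U)+(1+\eps)\bigl(\psi(s)-\psi(s-u)\bigr).
\]
This contradicts the choice of $U$.

If $U>V$, then $J'_-(U)$ is finite because $U<|\Omega|$. Choose $\kappa$ with $0<J'_-(U)-\kappa<\eps\psi'(s)$. Now a minimizer $B$ of $\E_\kappa$ has $|B|<U$, and $\E_\kappa(A\cap B)\le\E_\kappa(A)$. Lemma~\ref{lem:avg}, with $C=A\cap B$, gives $u\in(0,s]$ such that $I(U-u)\le I(U)+u(\psi'(s)-\kappa)$. The same contradiction follows, with $U-u$ in place of $U+u$.

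The last assertion of the theorem holds because $\Gamma(0)=\Gamma(|\Omega|)=0$.
\end{proof}

In the plane $\psi(s)\le8\sqrt s$. We record one consequence. Let $\kappa>0$ be a subgradient of $J$ at $V$, and let $V_0$ be the smallest minimizer of $t\mapsto J(t)-\kappa t$. Then $\Gamma(V_0)=0$ and $0\le\kappa(V-V_0)\le J(V)$. Hence
\begin{equation}\label{eq:steep}
\Gamma(V)\le8\sqrt{J(V)/\kappa}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:ptas}]
We may assume that $\eps$ is small and rational, and that $0<V<|\Omega|$. After a dyadic rescaling, $1\le V\le4$, so that $I(V)\ge1$. It suffices to reach a relative error $C\eps$, with $C$ an absolute constant. Set $\eta:=\eps^4$ and $W:=V-\eta$.

\textbf{Step one:} \emph{the cases settled by the envelope.}
By Theorem~\ref{thm:main}~1), we can certify one of the following overlapping alternatives.
\begin{itemize}
\item[a)] $J(V)\ge1/\eps$. Then $\Gamma(V)\le16\le16\eps J(V)$.
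\item[b)] $J(V)\le2/\eps$ and $J(V)-J(W)\ge\eps$. Then the subgradients of $J$ at $V$ are at least $\eps^{-3}$, and~\eqref{eq:steep} gives $\Gamma(V)\le12\eps$.
\item[c)] $J(V)\le2/\eps$ and $J(V)-J(W)\le2\eps$.
\end{itemize}
In the first two cases we return $J(V)$. In the third, Theorem~\ref{thm:gap} gives
\begin{equation}\label{eq:casec}
I(V)\le L:=2/\eps+16,\qquad I(V)\le I(W)+10\eps .
\end{equation}

\textbf{Step two:} \emph{moving a minimizer close to the vertices.}
From an isoperimetric set of area $V$, keep finitely many components with total area at least $V-\eta/2$. Consider all ways of placing translates of them in $\Omega$ with negligible overlaps. Call \emph{clusters} the connected components of the union of their supports, and choose a placement with the fewest clusters. Each cluster has diameter at most $L/2$.

Move the clusters one at a time as in Lemma~\ref{lem:slide}. A moving cluster never touches another one, because at the first contact we would have a placement with fewer clusters. We obtain a set $E\subset\Omega$, contained in the $2L$-neighborhood of the vertices, with
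\[
V-\eta/2\le|E|\le V,\qquad P(E)\le I(V).
\]

\textbf{Step three:} \emph{a polynomial list of subdomains.}
Take a square grid of mesh $\theta^3$, with $\theta$ small and rational. Let $K$ be the union of the closed squares that are at least half filled by $E$. The relative isoperimetric inequality, applied in the squares and in pairs of adjacent squares, gives
\[
|E\triangle K|\le CL\theta^3,\qquad P(K)\le CL .
\]
Let $K_t:=K+(-t,t)^2$. The boundary of $K$ consists of at most $CL\theta^{-3}$ grid edges, so $|K_{\theta^2}\setminus K|\le CL\theta$. By the coarea formula there is $t\in(0,\theta^2)$ with
\[
P(E\cap K_t)\le P(E)+\theta^{-2}|E\setminus K|\le I(V)+CL\theta .
\]
Fix $\theta$ small, depending only on $\eps$. Then $|E\cap K_t|\ge W$, and the polygon $D:=\Omega\cap K_{\theta^2}$ satisfies
\[
W\le|D|\le V+\eta,\qquad J_D(W)\le I_D(W)\le I(V)+\eps .
\]

The number of squares in $K$ is bounded in terms of $\eps$, and they are chosen among $O(n)$ squares near the vertices. We can therefore list all possible sets $D$ in polynomial time. Let $M$ be the least value of $J_D(W)$ among those with $W\le|D|\le V+\eta$. It is computable by Theorem~\ref{thm:main}~1), and $M\le I(V)+\eps$.

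Conversely, Theorem~\ref{thm:gap} applied to any such $D$ gives
\[
I(W)\le I_D(W)\le J_D(W)+8\sqrt{2\eta}.
\]
Together with~\eqref{eq:casec}, this shows that $I(V)\le M+C\eps$. We return $M$.

\textbf{Step four:} \emph{the $p$-Cheeger constant.}
The constant $H(p)$ is the minimum of $I(V)/V^p$ over $\pi R^2\le V\le|\Omega|$, and both endpoints are moderate. Since $I$ is nondecreasing, rounding $V$ down to a power of $1+\eps$ increases the quotient by a factor at most $(1+\eps)^p$. Polynomially many approximate values of $I$ are therefore enough.
\end{proof}

\end{document}
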